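\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\L}{\mathcal L}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the inside dynamics\\ of pulled and pushed fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Garnier, Giletti, Hamel and Roques showed that a localized neutral
component of a one-dimensional reaction-diffusion front is left behind when the
front is pulled, and occupies a definite proportion of the front when it is
pushed. We give a short proof of both theorems, including the estimates at the
diffusive scale. They are read off from one formula: up to an error which tends
to $0$ uniformly on the line, a component is a multiple of the front plus an
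explicit solution of the heat equation. The formula has the same proof for
monostable, bistable and ignition reactions. This proof consists of the spectral
theorem and Duhamel's formula, each followed by dominated convergence. It uses no
spectral gap and no construction of sub- or super-solutions.
\end{abstract}

\section{Introduction}

This paper is concerned with the composition of the traveling fronts of the
equation
\begin{equation}\label{eq:RD}
\partial_tu=\partial_x^2u+f(u),\qquad t>0,\ x\in\R,
\end{equation}
in which $u\in[0,1]$ may be thought of as a population density. The function
$f\in C^1([0,1])$ satisfies $f(0)=f(1)=0$, $f'(1)<0$ and $\int_0^1f>0$, and it
belongs to one of three classes:
\begin{description}
\item[(A) Monostable] $f'(0)>0$, and $f>0$ on $(0,1)$.
\item[(B) Bistable] $f'(0)<0$ and, for some $\rho\in(0,1)$, $f<0$ on $(0,\rho)$
and $f>0$ on $(\rho,1)$.
\item[(C) Ignition] For some $\rho\in(0,1)$, $f=0$ on $(0,\rho)$ and $f>0$ on
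$(\rho,1)$.
\end{description}

A front $(c,U)$ is a solution $u(t,x)=U(x-ct)$ of \eqref{eq:RD} with
\begin{equation}\label{eq:front}
U''+cU'+f(U)=0,\qquad 0<U<1,\qquad U(-\infty)=1,\qquad U(+\infty)=0.
\end{equation}
Every front has $c>0$ and a decreasing profile. The admissible speeds form a
half-line $[c^*,+\infty)$, with $c^*\ge2\sqrt{f'(0)}$, in case (A), and there is
exactly one in cases (B) and (C); see \cite{AW75,AW78,FM}. In the terminology
that goes back to Stokes \cite{Sto}, a monostable front is \emph{pushed} if
$c=c^*>2\sqrt{f'(0)}$ and \emph{pulled} otherwise. We count the bistable and
ignition fronts among the pushed ones.

A \emph{component} of the front is a labeled part of the population which moves
and reproduces like the rest \cite{HN,GGHR}. Let $g(s)=f(s)/s$, a bounded
continuous function on $(0,1]$. A component is the solution $v$, bounded on
bounded time intervals, of
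\begin{equation}\label{eq:v}
\partial_tv=\partial_x^2v+g(u(t,x))\,v,\qquad v(0,\cdot)=v_0,
\end{equation}
where $v_0$ is measurable and
\begin{equation}\label{eq:v0}
0\le v_0\le U,\qquad v_0\ \hbox{is not almost everywhere }0.
\end{equation}
The front $u$ itself solves this linear equation, so that $0\le v\le u$.

Garnier, Giletti, Hamel and Roques \cite{GGHR} determined the large-time behavior
of $v$; their results are Theorems \ref{th:pulled} and \ref{th:pushed} below.
Their proof has three parts. For pulled fronts, they combine two Lyapunov
functionals with a weighted Sobolev inequality. For pushed fronts, they locate
the essential spectrum of a Schr\"odinger operator, isolate its first eigenvalue
and apply a semigroup bound in the sup norm. These two parts give convergence in
the moving frame. The region between $x=\alpha\sqrt t$ and the front is then
reached with sub- and super-solutions on several space-time domains.

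Components have since been studied for delayed equations \cite{BGHR}, for
shifting habitats \cite{GL} and for a model of cell migration \cite{Dem}. The
last work again treats the moving frame by a spectral gap in the pushed case and
by weighted energy estimates in the pulled case. A dual point of view follows
ancestral lineages, whose equilibrium density is proportional to $U^2(y)e^{cy}$
when this function is integrable \cite{HN,BHK,EP}. We know of no proof of the
estimates on $x\ge\alpha\sqrt t$ other than the one in \cite{GGHR}.

Our proof has two steps, and both apply to pulled and pushed fronts alike. The
first shows that $v-pu$ tends to $0$ in the moving frame, for a suitable constant
$p$. It uses the same conjugation by $e^{cy/2}$ as the pushed case of
\cite{GGHR}, a device that goes back to Sattinger \cite{Sat}. We replace the
analysis of the spectrum by the fact that, for any nonnegative self-adjoint
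operator $\L$, the semigroup $e^{-t\L}$ converges strongly to the projection on
$\ker\L$, even if this kernel is trivial. This use of the spectral theorem is due
to Simon \cite{Sim}, in his proof of a theorem of Chavel and Karp on heat kernels;
see also \cite{KLVW}.

The second step replaces all the barriers. We regard $v-pu$ as a solution of the
heat equation with a source. The source is dominated by the integrable function
$|f(U(x-ct))|$, it fades by the first step, and it moves at a positive speed. Such
a source leaves no trace at large times. This step and the resulting uniform
formula, Theorem \ref{th:formula}, appear to be new.

The statements are collected in Section \ref{sec:main}. Section \ref{sec:any}
proves the formula, and Section \ref{sec:cons} deduces from it the results of
\cite{GGHR}.

\section{Main Results}\label{sec:main}

We begin with the decay of the profiles as $y\to+\infty$. The following classical
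facts \cite{AW75,AW78,FM} are also the starting point of \cite{GGHR}. Put
$\lambda_\pm=\frac12\big(c\pm\sqrt{c^2-4f'(0)}\big)$.

\emph{Pushed fronts, of type (A), (B) or (C).} One has
$U(y)=e^{-\lambda_+y+o(y)}$, with $\lambda_+>c/2$.

\emph{Pulled fronts with $c>c^*$.} One has $U(y)=e^{-\lambda_-y+o(y)}$, with
$\lambda_-<c/2$.

\emph{Pulled fronts with $c=c^*=2\sqrt{f'(0)}$.} One has
\begin{equation}\label{eq:crit}
U(y)=\big(Ay+B+o(1)\big)e^{-cy/2},\qquad (A,B)\ne(0,0).
\end{equation}

\noindent We use these facts only through their consequence for the function
$\phi(y)=e^{cy/2}U(y)$:
\begin{equation}\label{eq:dich}
\phi\in L^2(\R)\ \hbox{ for pushed fronts},\qquad
\phi\notin L^2(\R)\ \hbox{ for pulled fronts}.
\end{equation}

One reservation is needed. The expansion \eqref{eq:crit} is taken in \cite{GGHR}
as a property of every critical pulled front, and we adopt the same convention in
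Theorem \ref{th:pulled} and Proposition \ref{pr:pulled}. It is valid when $f'$ is
H\"older continuous near $0$, but it can fail when $f$ is only $C^1$. Remark
\ref{rem:C1} shows that Theorem \ref{th:pulled} can then fail too, and gives the
exact condition under which it holds. Theorem \ref{th:formula} uses none of the
decay estimates.

\subsection{The components of pulled and pushed fronts}

The next four statements are Theorems 1 and 2 and Propositions 1 and 2 of
\cite{GGHR}. In each of them, $v$ solves \eqref{eq:v}--\eqref{eq:v0}.

\begin{theo}[Pulled case]\label{th:pulled}
Suppose that $(c,U)$ is pulled and that
\begin{equation}\label{eq:L2}
\int_0^{+\infty}e^{cx}\,v_0^2(x)\,dx<+\infty.
\end{equation}
Then
\[
\limsup_{t\to+\infty}\ \sup_{x\ge\alpha\sqrt t}v(t,x)\to0
\quad\hbox{as }\alpha\to+\infty.
\]
\end{theo}

The extinction is uniform if the component is also small on the left, in the
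sense that
\begin{equation}\label{eq:left}
v_0(x)\to0\ \hbox{ as }x\to-\infty,\quad\hbox{or}\quad
v_0\in L^q(\R)\ \hbox{ for some }q\in[1,+\infty).
\end{equation}

\begin{prop}\label{pr:pulled}
If \eqref{eq:left} is added to the hypotheses of Theorem \ref{th:pulled}, then
$\sup_\R v(t,\cdot)\to0$ as $t\to+\infty$.
\end{prop}

A pushed front, on the contrary, carries all of its components along.

\begin{theo}[Pushed case]\label{th:pushed}
Suppose that $(c,U)$ is pushed, with $f$ of type {\rm(A)}, {\rm(B)} or {\rm(C)},
and let
\begin{equation}\label{eq:p}
p=\frac{\int_\R v_0(x)\,U(x)\,e^{cx}\,dx}{\int_\R U^2(x)\,e^{cx}\,dx}\in(0,1].
\end{equation}
Then
\begin{equation}\label{eq:push1}
\limsup_{t\to+\infty}\ \sup_{x\ge\alpha\sqrt t}\big|v(t,x)-p\,U(x-ct)\big|\to0
\quad\hbox{as }\alpha\to+\infty,
\end{equation}
and, for all real numbers $\alpha$ and $x_0$,
\begin{equation}\label{eq:push2}
\liminf_{t\to+\infty}\ \inf_{\alpha\sqrt t\le x\le x_0+ct}v(t,x)>0.
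\end{equation}
\end{theo}

\begin{prop}\label{pr:pushed}
If \eqref{eq:left} is added to the hypotheses of Theorem \ref{th:pushed}, then
\[
\limsup_{t\to+\infty}\ \sup_{x\le\alpha\sqrt t}v(t,x)\to0
\quad\hbox{as }\alpha\to-\infty.
\]
\end{prop}

\subsection{A common asymptotic formula}

Let $K(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ be the heat kernel, and write
$S_t\psi=K(t,\cdot)*\psi$. All four statements follow from the next one.

\begin{theo}\label{th:formula}
Let $(c,U)$ be any front, with $f$ of type {\rm(A)}, {\rm(B)} or {\rm(C)}, and let
$v_0$ satisfy \eqref{eq:v0} and \eqref{eq:L2}. Define $p$ by \eqref{eq:p} if
$\phi\in L^2(\R)$, and put $p=0$ otherwise. Then
\begin{equation}\label{eq:formula}
\sup_{x\in\R}\big|v(t,x)-p\,U(x-ct)-S_t(v_0-pU)(x)\big|\to0
\quad\hbox{as }t\to+\infty.
\end{equation}
\end{theo}

When $\phi\in L^2(\R)$, condition \eqref{eq:L2} is automatic and $p\in(0,1]$, by
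\eqref{eq:v0}. The formula says that the part $pU$ of the initial datum travels
with the front, while the remainder behaves at large times as if it had only
diffused.

\begin{remark}\label{rem:C1}
For every $f$ of class $C^1$ as above, Theorem \ref{th:formula} and Section
\ref{sec:cons} give the conclusion of Theorem \ref{th:pulled} if
$\phi\notin L^2(\R)$, and the incompatible conclusion of Theorem \ref{th:pushed}
if $\phi\in L^2(\R)$. The second alternative can occur with $c=2\sqrt{f'(0)}$.
The example below has a logarithmic correction at $0$; such corrections are known
to alter the tails of critical fronts \cite{BH}. For $\ell\ge0$, put
\[
k(\ell)=\frac{\ell(1+\ell)}{1+\ell^2},\qquad G=k\,(2-k+k'),\qquad
f(e^{-\ell})=e^{-\ell}G(\ell),
\]
and let $f(0)=0$. Since $0<k\le3/2$ and $k'\ge-1/4$ on $(0,+\infty)$, $f$ is
positive on $(0,1)$. Since $f'(e^{-\ell})=G(\ell)-G'(\ell)$, it is $C^1$ on
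$[0,1]$, with $f'(0)=1$ and $f'(1)=-3$. Define $\ell=\ell(y)$ by
$y=\ell+\ln\ell-2\ln(1+\ell)$, so that $\ell'=k(\ell)$. Then $U=e^{-\ell}$ solves
\eqref{eq:front} with $c=2$, whence $c=c^*=2\sqrt{f'(0)}$. However,
$\phi=\ell/(1+\ell)^2\sim1/y$ as $y\to+\infty$. Thus $v_0=U$ satisfies
\eqref{eq:L2}, and the corresponding component $v=u$ does not die out.
\end{remark}

\section{The description of an arbitrary front}\label{sec:any}

We work under the hypotheses of Theorem \ref{th:formula} and put
\[
z=v-pu,\qquad z_0=v_0-pU.
\]
Then $|z|\le u$, because $0\le v\le u$ and $0\le p\le1$. The function $z$ solves
the same linear equation as $u$ and $v$, so Duhamel's formula gives
\begin{equation}\label{eq:duh}
z(t)=S_tz_0+\int_0^tS_{t-s}\big[g(u(s))\,z(s)\big]\,ds.
\end{equation}
We have to show that the integral tends to $0$ uniformly on $\R$. Both steps use
the identity
\begin{equation}\label{eq:K}
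K(\tau,a+c\tau)=e^{-ca/2}\,e^{-c^2\tau/4}\,K(\tau,a).
\end{equation}

\subsection{Convergence in the moving frame}

Let $V=c^2/4-g(U)$. This potential is bounded, so $\L=-\partial_y^2+V$ is
self-adjoint in $L^2(\R)$ with domain $H^2(\R)$. Equation \eqref{eq:front} reads
$\phi''=V\phi$. We start with the usual ground state identity.

\begin{lem}\label{lem:L}
The function $\beta=\phi'/\phi=c/2+U'/U$ is bounded, the operator $\L$ is
nonnegative, and every element of $\ker\L$ is a multiple of $\phi$.
\end{lem}

\begin{proof}
We have $\beta'=V-\beta^2$ on the whole line. If $\beta^2>\sup|V|$ at some point,
then $\beta$ blows up at a finite distance from it, to the right if $\beta<0$ and
to the left if $\beta>0$. Hence $\beta$ is bounded, and so is $\beta'$. For
$\psi\in H^2(\R)$, integration by parts gives
\[
\langle\L\psi,\psi\rangle=\int_\R\big((\psi')^2+(\beta'+\beta^2)\psi^2\big)
=\int_\R(\psi'-\beta\psi)^2 .
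\]
This is nonnegative, and it vanishes only if $(\psi/\phi)'=0$.
\end{proof}

\begin{lem}\label{lem:local}
For every $y\in\R$, $z(t,y+ct)\to0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Put $w(t,y)=e^{cy/2}z(t,y+ct)$. Its initial value $w_0=e^{cy/2}v_0-p\phi$ belongs
to $L^2(\R)$, by \eqref{eq:L2} and the bound $v_0\le1$. Moreover,
$w_0\perp\ker\L$. Indeed, if $\phi\notin L^2(\R)$ the kernel is trivial, and if
$\phi\in L^2(\R)$ then \eqref{eq:p} says that $\langle w_0,\phi\rangle=0$.

By \eqref{eq:K}, the substitution $z\mapsto w$ turns \eqref{eq:duh} into Duhamel's
formula for $\partial_tw=(\partial_y^2-c^2/4)w+g(U)w=-\L w$. The Picard iterates
of the first formula converge uniformly to $z(t)$, and their images, which are the
iterates of the second, converge in $L^2(\R)$ to $e^{-t\L}w_0$. Thus
$w(t)=e^{-t\L}w_0$.

The spectral measure $m$ of $w_0$ is finite, and it is carried by $(0,+\infty)$
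because $\L\ge0$ and $w_0\perp\ker\L$. Therefore
\[
\big\|(1+\L)w(t)\big\|_{L^2}^2
=\int_{(0,+\infty)}(1+\lambda)^2e^{-2t\lambda}\,dm(\lambda)\to0
\quad\hbox{as }t\to+\infty,
\]
by dominated convergence, the integrand being at most $1$ for $t\ge1$. Since
$(1+\L)^{-1}$ is bounded from $L^2(\R)$ to $H^2(\R)\subset L^\infty(\R)$, it
follows that $w(t)\to0$ uniformly.
\end{proof}

\subsection{Convergence on the whole line: proof of Theorem \ref{th:formula}}

Write the source in \eqref{eq:duh} in the moving frame, as
$F(s,y)=g(U(y))\,z(s,y+cs)$. Then
\[
z(t,x)-S_tz_0(x)=\int_0^t\!\int_\R K(t-s,\,x-cs-y)\,F(s,y)\,dy\,ds,
\]
and $|F(s,y)|\le|f(U(y))|$ because $|z|\le u$. The function $f(U)$ is integrable
on $\R$. Indeed, it does not change sign near $+\infty$ or near $-\infty$, and its
primitive $-(U'+cU)=-(\beta+c/2)U$ is bounded. Put
\[
F_T(y)=\sup_{s\ge T}|F(s,y)|.
\]
Lemma \ref{lem:local} and dominated convergence give $\|F_T\|_{L^1}\to0$ as
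$T\to+\infty$.

Next, \eqref{eq:K} and the Laplace transform
$\int_0^\infty e^{-\kappa^2\tau}K(\tau,a)\,d\tau=e^{-\kappa|a|}/(2\kappa)$, taken
at $\kappa=c/2$, show that
\begin{equation}\label{eq:green}
\int_0^{+\infty}K(\tau,a+c\tau)\,d\tau=\frac1c\,e^{-c(a+|a|)/2}\le\frac1c
\qquad\hbox{for all }a\in\R.
\end{equation}
Let $t>T$ and split the time integral at $T$. For $s\le T$, bound the kernel by
$(4\pi(t-T))^{-1/2}$. For $s\ge T$, bound $|F|$ by $F_T$ and integrate first in
$s$, using \eqref{eq:green} with $\tau=t-s$ and $a=x-ct-y$. The result is
\[
\sup_{x\in\R}\big|z(t,x)-S_tz_0(x)\big|
\le\frac{T\,\|f(U)\|_{L^1}}{\sqrt{4\pi(t-T)}}+\frac{\|F_T\|_{L^1}}{c}.
\]
Letting $t\to+\infty$ and then $T\to+\infty$ proves \eqref{eq:formula}.\qed

\section{The description of pulled and pushed fronts}\label{sec:cons}

Only the heat equation remains to be examined. In this section, $o(1)$ denotes a
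quantity which tends to $0$ as $t\to+\infty$, uniformly in $x\in\R$. Let
\[
H(\alpha)=\int_\alpha^{+\infty}K(1,\xi)\,d\xi,
\]
a function which decreases strictly from $1$ to $0$.

If $\psi\in L^q(\R)$ with $1\le q<+\infty$, then $S_t\psi=o(1)$ by H\"older's
inequality. By uniform approximation, the same is true if $\psi$ is bounded and
tends to $0$ at $\pm\infty$. Applied to $\psi=U-\one_{(-\infty,0)}$, this gives
$S_tU(x)=H(x/\sqrt t)+o(1)$. Since $|v_0-pU|\le U$, formula \eqref{eq:formula}
implies
\begin{equation}\label{eq:A}
\big|v(t,x)-p\,U(x-ct)\big|\le H(x/\sqrt t)+o(1).
\end{equation}
It can also be rewritten as
\begin{equation}\label{eq:B}
v(t,x)=p\,\big[U(x-ct)-H(x/\sqrt t)\big]+S_tv_0(x)+o(1).
\end{equation}
Here $S_tv_0\ge0$. Under \eqref{eq:left} we have $S_tv_0=o(1)$, because
$0\le v_0\le U$ and $U(+\infty)=0$.

\subsection{Extinction: proofs of Theorem \ref{th:pulled} and Proposition
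\ref{pr:pulled}}

For a pulled front, $p=0$ by \eqref{eq:dich}. Then \eqref{eq:A} gives
\[
\limsup_{t\to+\infty}\ \sup_{x\ge\alpha\sqrt t}v(t,x)\le H(\alpha),
\]
and $H(+\infty)=0$. This proves Theorem \ref{th:pulled}. Under \eqref{eq:left},
formula \eqref{eq:B} reduces to $v=o(1)$, which is Proposition
\ref{pr:pulled}.\qed

\subsection{Spreading: proofs of Theorem \ref{th:pushed} and Proposition
\ref{pr:pushed}}

For a pushed front, $\phi\in L^2(\R)$ by \eqref{eq:dich}, so Theorem
\ref{th:formula} applies to every component, with $p>0$ given by \eqref{eq:p}. By
\eqref{eq:A}, the upper limit in \eqref{eq:push1} is at most $H(\alpha)$, and
\eqref{eq:push1} follows.

Since $U$ and $H$ are decreasing, the bracket in \eqref{eq:B} is at least
$U(-ct/2)-H(\alpha)$ for $\alpha\sqrt t\le x\le ct/2$, and at least
$U(x_0)-H(c\sqrt t/2)$ for $ct/2\le x\le x_0+ct$. Hence
\[
\liminf_{t\to+\infty}\ \inf_{\alpha\sqrt t\le x\le x_0+ct}v(t,x)
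\ge p\,\min\big(1-H(\alpha),\,U(x_0)\big)>0.
\]
This is \eqref{eq:push2}, and Theorem \ref{th:pushed} is proved.

Finally, under \eqref{eq:left}, formula \eqref{eq:B} gives
$v(t,x)\le p\,(1-H(\alpha))+o(1)$ for $x\le\alpha\sqrt t$. As $H(-\infty)=1$,
Proposition \ref{pr:pushed} follows.\qed

\begin{remark}
Under \eqref{eq:left}, formula \eqref{eq:B} identifies the whole rear of the
component: $v(t,\alpha\sqrt t)\to p\,(1-H(\alpha))$ for every $\alpha\in\R$. It
also gives the limit $v(t,x)\to p/2$ at fixed $x$, which was observed in
\cite{GGHR}. On the other hand, the spectral gap used there yields an exponential
rate in the moving frame for pushed fronts. That rate is not part of the
statements above, and our argument does not provide it.
\end{remark}

\end{document}
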